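# The sharp weighted $L^2$ estimate near a plurisubharmonic singularity, and Hölder stability of multiplier ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan, Li and Zhou bounded a weighted $L^2$ norm near the singularities of a plurisubharmonic weight in terms of the mass of one sublevel set. We prove the optimal form of their estimate, with the best smallness threshold, the best constant, and a weak-type bound at the critical exponent. We deduce sharp reverse Hölder inequalities. We also show that their stability theorem holds on normal complex spaces with a Hölder rate, and we determine the optimal exponent.

## 1. Introduction

We write psh for plurisubharmonic, and psh functions are never identically $-\infty$. Lebesgue measure is $\lambda$, and $x_+=\max(x,0)$.

### 1.1 Known results

Let $D\ni o$ be a bounded pseudoconvex domain in $\mathbb C^n$ and $I\subset\mathcal O_o$ an ideal. Let $(e_k)$ be an orthonormal basis of $\mathcal H_I=\{f\in\mathcal O(D)\cap L^2(D): f_o\in I\}$. Choose $k_0$, $C_0$ and a neighbourhood $U_0$ of $o$ such that $\sum_k|e_k|^2\le C_0\sum_{k\le k_0}|e_k|^2$ on $U_0$. For $t_0,\varepsilon_0>0$ and a psh function $\varphi<0$ with $\varphi(o)=-\infty$, put
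$$\theta=C_0\,e^{t_0}\sum_{k\le k_0}\int_{\{\varphi<-t_0\}}|e_k|^2d\lambda,\qquad B=\frac{e^{(1+\varepsilon_0)(t_0+1)}}{\varepsilon_0}.$$

**Theorem (Guan–Li–Zhou [GLZ, Theorem 1.1]).** *If $\mathscr I(\varphi)_o\subset I$ and $C_{\rm GLZ}:=\big[(Be^{-t_0}\theta)^{-1/2}-1-B^{-1/2}\big]^{-1}>0$, then*
$$\int_{U_0\cap\{\varphi<-t_0-1\}}\sum_k|e_k|^2e^{-\varphi}d\lambda<C_{\rm GLZ}^2.$$

They deduced a stability theorem. Suppose that negative psh functions $\varphi_j$ tend to $\varphi$ in measure, that $\mathscr I(\varphi_j)_o\subset\mathscr I(\varphi)_o$, and that $F_j\to F$ compactly with germs in $\mathscr I(\varphi)_o$. Then $|F_j|^2e^{-\varphi_j}\to|F|^2e^{-\varphi}$ in $L^1$ near $o$. This extends theorems of Demailly–Kollár [DK] and Hiep [Hi].

Later work went in two directions.

* **Effective strong openness.** Following Berndtsson [B2] and Guan–Zhou [GZ1, GZ2], Guan [G] found the sharp effective form of strong openness. In its simplest case, $K_D(o)\int_De^{-\varphi}<p/(p-1)$ implies that $e^{-p\varphi}$ is integrable near $o$, where $K_D$ is the Bergman kernel. He also proved a sharp lower bound for the mass of sublevel sets in the non-integrable case. See [GY, NW, T] for extensions and other proofs. These theorems conclude that a germ lies in a multiplier ideal. They do not bound the resulting integral.
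* **Stability in wider settings.** Liu–Xiao–Yang–Zhou [LXYZ] proved a version for vector bundles, for metrics $h_j\ge h$. Darvas–Zhang [DZ] recently proved Demailly–Kollár continuity on klt pairs. These are convergence statements without a rate.

I know of no earlier improvement of the estimate of [GLZ] itself.

### 1.2 The sharp estimate

Call a measure $\mu$ on a complex manifold *admissible* if, in local holomorphic coordinates, $d\mu=e^{-\phi}d\lambda$ with $\phi$ psh. Let $X$ be a connected Stein manifold with an admissible measure $\mu$. For a psh function $\varphi<0$ on $X$, consider the Hilbert spaces
$$H=\mathcal O(X)\cap L^2(\mu),\qquad H_\varphi=\mathcal O(X)\cap L^2(e^{-\varphi}\mu)\subset H.$$
The norm and inner product of $H$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

Let $V\subset H$ be a closed subspace, with Bergman kernel $K_V(x)=\sup\{|f(x)|^2:f\in V,\ \|f\|\le1\}$. Fix a measurable set $U\subset X$ and a finite or countable family $f_k\in V$ such that
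$$K_V\le\sum_k|f_k|^2\quad\text{on }U.$$
Put $d\nu=\sum_k|f_k|^2d\mu$.

**Theorem 1.** *Let $\varphi<0$ be psh on $X$ with $H_\varphi\subset V$. Suppose that, for one $s>0$ and some $p>1$,*
$$\nu(\{\varphi<-s\})\le e^{-ps}.$$
*Then*
$$\int_U(e^{-\varphi}-e^t)_+\,d\nu\le\frac{e^{-(p-1)t}}{p-1}\qquad\text{for all }t\ge s,\tag{1}$$
$$\int_Ee^{-\varphi}d\nu\le\frac p{p-1}\,\nu(E)^{1-1/p}\qquad\text{for all measurable }E\subset U\cap\{\varphi<-s\},\tag{2}$$
$$\int_{U\cap\{\varphi<-s\}}e^{-q\varphi}d\nu\le\frac p{p-q}\,e^{-(p-q)s}\qquad\text{for }1\le q<p.\tag{3}$$
*If $V=H$, then also*
$$\nu(U\cap\{\varphi<-t\})\le e^{-pt}\qquad\text{for all }t\ge s.\tag{4}$$
*All four bounds are optimal for every $p$ and $s$.*

**Corollary 2.** *In the setting of [GLZ], assume that $\mathscr I(\varphi)_o\subset I$ and $\theta<1$. Then*
$$\int_{U_0\cap\{\varphi<-t_0\}}\sum_k|e_k|^2e^{-\varphi}d\lambda\le\theta\Big(1+\frac{t_0}{\log(1/\theta)}\Big).\tag{5}$$
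*Moreover, (1)–(3) hold with $U=U_0$, $d\nu=C_0\sum_{k\le k_0}|e_k|^2d\lambda$, $s=t_0$ and $p=1+t_0^{-1}\log(1/\theta)$.*

*In every dimension, the integral in (5) can be infinite for any given $\theta>1$, and the right side of (5) cannot be multiplied by a constant smaller than $1$.*

To compare with [GLZ], note that $e^y\ge ey$ gives $Be^{-t_0}\ge e^2(t_0+1)$. Hence the hypothesis $C_{\rm GLZ}>0$ forces
$$\theta<\frac1{e^2(t_0+1)}\qquad\text{and}\qquad C_{\rm GLZ}^2>e^2(t_0+1)\,\theta .$$
So (5) has a weaker hypothesis and a larger domain of integration. Its bound is less than $e^{-2}C_{\rm GLZ}^2$ for every admissible $\varepsilon_0$. For fixed $p$, the ratio of the two bounds is $O(1/t_0)$.

### 1.3 Consequences

The first consequence is strong openness with an optimal bound for the integral.

**Theorem 3.** *Let $\varphi<0$ be psh on $X$, and let $1\le q<p$.*

*(a) If $H_\varphi\subset V$ and $\int_X(e^{-\varphi}-1)\,d\nu\le\frac1{p-1}$, then (1) holds for all $t\ge0$, and*
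$$\int_U(e^{-q\varphi}-1)\,d\nu\le\frac q{p-q}.$$

*(b) If $\int_X|f|^2e^{-\varphi}d\mu\le\frac p{p-1}\|f\|^2$ for all $f\in H_\varphi$, then*
$$\int_X|f|^2e^{-q\varphi}d\mu\le\frac p{p-q}\|f\|^2\qquad\text{for all }f\in H_\varphi.$$
*The constant in (b) is optimal for all $p$ and $q$.*

For example, let $D$ be bounded and pseudoconvex, $U\Subset D$, and $\kappa=\sup_UK_D$. Apply (a) with $V=H$ and the single function $f_1=\sqrt\kappa$. Since $\kappa\lambda(D)\ge1$,
$$\kappa\int_De^{-\varphi}d\lambda\le\frac p{p-1}\quad\Longrightarrow\quad\kappa\int_U(e^{-q\varphi}-1)\,d\lambda\le\frac q{p-q}.$$
This recovers Guan's sharp range quoted above and adds a uniform bound.

The second consequence is quantitative stability, also on singular spaces. Let $Y$ be a normal complex space and $o\in Y$. Let $\mu$ be an admissible measure on $Y_{\rm reg}$, extended by zero. The adapted measure of a pair $(Y,\Delta)$ with $\Delta\ge0$ and $K_Y+\Delta$ $\mathbb R$-Cartier is locally of this form, up to a smooth positive factor.

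Let $\mathscr I_\mu(\varphi)_o$ be the ideal of germs $f\in\mathcal O_{Y,o}$ such that $|f|^2e^{-\varphi}$ is $\mu$-integrable near $o$. Fix a psh function $\varphi<0$ near $o$ with $I=\mathscr I_\mu(\varphi)_o\neq0$, and fix generators $h_1,\dots,h_m$ of $I$. Put
$$d\nu_0=\sum_k|h_k|^2d\mu,\qquad c=\sup\{q: e^{-q\varphi}\text{ is }\nu_0\text{-integrable near }o\}.$$
For each $p\in(1,c)$, Chebyshev's inequality shows that on every small neighbourhood $D$ of $o$ there is a constant $A$ with
$$\nu_0(D\cap\{\varphi<-t\})\le Ae^{-pt}\qquad(t\ge0).\tag{6}$$

**Theorem 4.** *We have $c>1$, and the following statements hold.*

*(a) Let $D$ be a connected Stein neighbourhood of $o$ on which (6) holds for some $p>1$; the case $p=c$ is allowed. There are a neighbourhood $U$ of $o$ and constants $\delta_0,C>0$ with the following property. Let $\psi<0$ be psh on $D$, with $\mathscr I_\mu(\psi)_o\subset I$ and*
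$$\delta:=\int_D\min(1,|\varphi-\psi|)\,d\nu_0\le\delta_0.$$
*Then $\mathscr I_\mu(q\psi)_o=I$ for $1\le q<p-C/\log(1/\delta)$, and*
$$\int_U|e^{-\varphi}-e^{-\psi}|\,d\nu_0\le e\,\frac{p+7}{p-1}\,A^{1/p}\,\delta^{1-1/p}.\tag{7}$$
*If $F,G\in\mathcal O(D)$ have germs in $I$ and $L^2(D,\mu)$ norms at most $1$, then*
$$\int_U\big||F|^2e^{-\varphi}-|G|^2e^{-\psi}\big|\,d\mu\le C\big(\delta^{1-1/p}+\|F-G\|\big).\tag{8}$$

*(b) Suppose that $c<\infty$ and that $\mathscr I_\mu((1-\varepsilon)\varphi)_o=I$ for some $\varepsilon\in(0,1)$. Let $\alpha>1-1/c$. Then for all sufficiently small $D$, the left side of (7) is not $O(\delta^\alpha)$ as $\delta\to0$, whatever the neighbourhood $U$.*

The quantity $\delta$ metrizes convergence in $\nu_0$-measure, so (8) gives the stability theorem of [GLZ] with a rate. When $I=\mathcal O_{Y,o}$, the hypotheses on ideals in (a) and (b) are automatic. Thus the continuity proved in [DK] and [DZ] is Hölder continuity, and its critical exponent at every $\varphi$ with $c<\infty$ is exactly $1-1/c$.

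**Method.** We use Berndtsson's log-convexity of dual Bergman norms [B1], as in [B2, BL, NW]. From [GLZ] we take the idea of using the inclusion of ideals to absorb an error term. The new ingredients are the differential inequality of Lemma 7 and the operator inequality of Proposition 8, which make this absorption lossless. Strong openness is not assumed.

## 2. Three lemmas

In this section $X$ and $\mu$ are as in §1.2, and $\varphi<0$ is psh on $X$. We use two standard theorems.

* **Hörmander–Demailly** [D, Chapter 5]. Let $\Psi$ be smooth and strictly psh on $X$, and let $v$ be a smooth $\bar\partial$-closed $(0,1)$-form. Then $\bar\partial u=v$ has a solution with
$$\int|u|^2e^{-\Psi}d\mu\le\int|v|^2_{i\partial\bar\partial\Psi}\,e^{-\Psi}d\mu,$$
provided the right side is finite. This is the estimate for $K_X^{-1}$-valued $(n,1)$-forms, since $\mu$ is a semipositive singular metric on $K_X^{-1}$.
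* **Fornæss–Narasimhan** [FN, Theorem 5.5]. A psh function on a Stein manifold is a decreasing limit of smooth psh functions.

**Lemma 5.** *Let $\Phi:\mathbb R\to\mathbb R$ be smooth, convex and nondecreasing, with $\Phi''e^{-\Phi}$ bounded. For every $f\in H$ there is $g\in\mathcal O(X)$ with*
$$\int|\Phi'(\varphi)f-g|^2e^{-\Phi(\varphi)}d\mu\le\int\Phi''(\varphi)|f|^2e^{-\Phi(\varphi)}d\mu.$$

*Proof.* Take smooth psh functions $\varphi_j\downarrow\varphi$ and a smooth strictly psh function $\rho\ge0$. Put
$$\Psi_j=\Phi(\varphi_j)+\rho/j,\qquad v_j=\bar\partial\big(\Phi'(\varphi_j)f\big)=\Phi''(\varphi_j)f\,\bar\partial\varphi_j.$$
Since $i\partial\bar\partial\Psi_j\ge\Phi''(\varphi_j)\,i\partial\varphi_j\wedge\bar\partial\varphi_j$, we have $|v_j|^2_{i\partial\bar\partial\Psi_j}\le\Phi''(\varphi_j)|f|^2$. Hence there are $g_j\in\mathcal O(X)$ with
$$\int|\Phi'(\varphi_j)f-g_j|^2e^{-\Psi_j}d\mu\le\int(\Phi''e^{-\Phi})(\varphi_j)\,|f|^2d\mu.$$
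The right side tends to the required bound by dominated convergence.

We have $\Psi_j\le\Psi_1$ and $0\le\Phi'(\varphi_j)\le\Phi'(\varphi_1)$, and the density of $\mu$ is locally bounded below. So $(g_j)$ is bounded in $L^2_{\rm loc}$. Pass to a locally uniformly convergent subsequence and apply Fatou's lemma. ∎

The next lemma is a case of Berndtsson's theorem [B1]. We include the proof because we need it for singular data.

**Lemma 6.** *Let $\gamma:\mathbb R\to\mathbb R$ be smooth, convex, nondecreasing and bounded below, with $\gamma',\gamma'',\gamma'''$ bounded. Put $\langle f,g\rangle_t=\int f\bar g\,e^{-\gamma(\varphi+t)}d\mu$. For $0\ne\xi\in H$, define $u_t\in H$ by $\langle g,\xi\rangle=\langle g,u_t\rangle_t$ for all $g\in H$, and let*
$$N(t)=\sup_{0\ne g\in H}\frac{|\langle g,\xi\rangle|^2}{\|g\|_t^2}=\|u_t\|_t^2.$$
*Then $N$ is $C^2$, $\log N$ is convex, and $N'(t)=\langle\gamma'(\varphi+t)u_t,u_t\rangle_t$.*

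*Proof.* Since $\varphi<0$, the weight $e^{-\gamma(\varphi+t)}$ lies between $e^{-\gamma(t)}$ and $e^{-\inf\gamma}$. So $\langle G_tf,g\rangle=\langle f,g\rangle_t$ defines a positive invertible operator on $H$. The map $t\mapsto G_t$ is $C^2$ in operator norm, because $e^{-\gamma}$ has three bounded derivatives.

We drop $t$ from $u_t$ and $G_t$, and evaluate $\gamma',\gamma''$ at $\varphi+t$. We have $u=G^{-1}\xi$ and $N=\langle G^{-1}\xi,\xi\rangle$. From $Gu'=-G'u$ we get $\langle u',g\rangle_t=\langle\gamma'u,g\rangle_t$ for all $g\in H$. Thus $u'$ is the $\langle\cdot,\cdot\rangle_t$-orthogonal projection of $\gamma'u$ onto $H$. Differentiation gives
$$N'=\langle\gamma'u,u\rangle_t=\langle u',u\rangle_t,\qquad N''=2\|u'\|_t^2-\|\gamma'u\|_t^2+\langle\gamma''u,u\rangle_t.$$
Lemma 5 with $\Phi=\gamma(\cdot+t)$ gives
$$\|\gamma'u\|_t^2-\|u'\|_t^2=\|\gamma'u-u'\|_t^2\le\langle\gamma''u,u\rangle_t.$$
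Therefore $N''\ge\|u'\|_t^2\ge(N')^2/N$. ∎

Fix a smooth convex function $\chi_1$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and has slope $1$ on $[1,\infty)$. For $L>1$ put
$$\chi=L\chi_1,\qquad w(x)=e^{x-\chi(x)},\qquad W(x)=\int_x^\infty w(y)\,dy,\qquad b=\frac wW=(-\log W)'.$$
The function $W$ is positive, bounded and decreasing, and
$$W(x)=W(0)+1-e^x\quad(x\le0),\qquad\text{so}\qquad W(x)\ge(1-e^x)_+\quad(x\in\mathbb R).\tag{9}$$
By convexity of $\chi$, the function $1/b(x)=\int_0^\infty e^{y-\chi(x+y)+\chi(x)}dy$ is nonincreasing. Also $b=L-1$ on $[1,\infty)$. Hence
$$0<b\le L-1,\qquad 0\le b'=b\,(1-\chi'+b).\tag{10}$$
In particular $b'$ and $b''$ are bounded.

**Lemma 7.** *Let $N$ be as in Lemma 6 with $\gamma=\chi$. For every $t$ there is $g\in H_\varphi$ such that*
$$\frac d{dt}\big(e^{-t}N(t)\big)\le2\operatorname{Re}\langle g,\xi\rangle-\int|g|^2(e^{-\varphi}-e^t)_+\,d\mu.$$

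For $\xi\perp H_\varphi$ this says that $e^{-t}N(t)$ is nonincreasing, which is the monotonicity behind the Berndtsson–Lempert method. We need the inequality for arbitrary $\xi$.

*Proof.* In the integrals below, $\chi,\chi',W,b$ are evaluated at $\varphi+t$. Put $d\mu_t=e^{t-\chi}d\mu$ and $f=e^{-t}u_t$. By Lemma 6,
$$\langle g,\xi\rangle=\int g\bar f\,d\mu_t\quad(g\in H),\qquad\frac d{dt}\big(e^{-t}N(t)\big)=\int(\chi'-1)|f|^2d\mu_t.\tag{11}$$

Let $\Phi(x)=x-\log W(x+t)$. Then $\Phi'(x)=1+b(x+t)$, so $\Phi$ is convex and increasing. By (10),
$$(\Phi''e^{-\Phi})(x)=e^t\big((1-\chi'+b)e^{-\chi}\big)(x+t),$$
which is bounded. Also $e^{-\Phi(\varphi)}d\mu=We^{-\varphi}d\mu=b^{-1}d\mu_t$.

Apply Lemma 5, and subtract $f$ from the holomorphic function it provides. We obtain $g\in\mathcal O(X)$ with
$$\int|bf-g|^2\,b^{-1}d\mu_t\le\int(1-\chi'+b)|f|^2d\mu_t.\tag{12}$$
Since $\int b|f|^2d\mu_t<\infty$, it follows that $\int|g|^2We^{-\varphi}d\mu<\infty$. As $W(\varphi+t)\ge W(t)>0$, we get $g\in H_\varphi$.

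Expand the square in (12) and cancel $\int b|f|^2d\mu_t$:
$$\int(\chi'-1)|f|^2d\mu_t\le2\operatorname{Re}\int g\bar f\,d\mu_t-\int|g|^2We^{-\varphi}d\mu.$$
By (9), $W(\varphi+t)e^{-\varphi}\ge(e^{-\varphi}-e^t)_+$. Together with (11), this proves the lemma. ∎

## 3. Proof of the main estimate

For a bounded measurable function $\sigma\ge0$, let $S_\sigma:V\to V$ be the positive operator defined by
$$\langle S_\sigma f,g\rangle=\int\sigma f\bar g\,d\mu\qquad(f,g\in V).$$

**Proposition 8.** *Assume $H_\varphi\subset V$. Let $0<s\le t$ and $p>1$, and put $r=p-1$ and $\beta=rs/(1+rt)\in(0,1)$. Let $\sigma$ be bounded and measurable, with $0\le\sigma\le(e^{-\varphi}-e^t)_+$. Then for every $f\in V$,*
$$\int\sigma|f|^2d\mu\le\Big((1-\beta)\|S_\sigma\|+\beta\,\frac{e^{-rt}}r\Big)\,e^{ps}\int_{\{\varphi\le-s\}}|f|^2d\mu.$$

*Proof.* Let $a=\int\sigma|f|^2d\mu$. We may assume $a>0$. Put $\xi=S_\sigma f$, let $N$ be as in Lemma 7, and set $\ell(\tau)=e^{-p\tau}N(\tau)$. By Lemma 6, $\ell$ is log-convex, hence convex. Since $\chi(\varphi)=0$,
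$$\ell(0)=\|S_\sigma f\|^2\le\|S_\sigma\|\,a.\tag{13}$$

The function $g$ of Lemma 7 lies in $H_\varphi\subset V$, so $\langle g,\xi\rangle=\int\sigma g\bar f\,d\mu$. Therefore
$$e^{rt}\big(\ell'(t)+r\ell(t)\big)=\frac d{dt}\big(e^{-t}N(t)\big)\le\int\sigma\big(2\operatorname{Re}(g\bar f)-|g|^2\big)d\mu\le a.$$
Convexity gives $\ell(t)-\ell(0)\le t\ell'(t)$. Hence
$$(1+rt)\,\ell(t)\le\ell(0)+te^{-rt}a.$$
Using convexity again,
$$\ell(s)\le\Big(1-\frac st\Big)\ell(0)+\frac st\,\ell(t)\le(1-\beta)\,\ell(0)+\beta\,\frac{e^{-rt}}r\,a.\tag{14}$$

On the other hand, the definition of $N$ gives
$$a^2=|\langle f,\xi\rangle|^2\le\ell(s)\,e^{ps}\int|f|^2e^{-L\chi_1(\varphi+s)}d\mu.$$
Insert (13) and (14), divide by $a$, and let $L\to\infty$. ∎

**Proof of (1)–(4).** First assume the slightly stronger hypothesis $\nu(\{\varphi\le-s\})\le e^{-ps}$.

Fix $t\ge s$ and $M>0$, and put
$$\sigma=\mathbf 1_U\min\big(M,(e^{-\varphi}-e^t)_+\big),\qquad x=\int\sigma\,d\nu\le Me^{-ps}<\infty.$$
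Since $\sigma$ vanishes outside $U$, we have $\|S_\sigma\|\le\int\sigma K_V\,d\mu\le x$. Apply Proposition 8 to each $f_k$ and sum:
$$x\le(1-\beta)\,x+\beta\,\frac{e^{-rt}}r.$$
Thus $x\le e^{-rt}/r$. Letting $M\to\infty$ gives (1).

For (4), let $V=H$, $\sigma=\mathbf 1_{U\cap\{\varphi<-t\}}$ and $x=\int\sigma\,d\nu<\infty$. Again $\|S_\sigma\|\le x$. For $f\in H$ define $a,\xi,N$ as in the proof of Proposition 8, so that $N(0)\le xa$. For every $g\in H$, the Cauchy–Schwarz inequality gives
$$|\langle g,\xi\rangle|^2\le a\int\sigma|g|^2d\mu\le a\|g\|_t^2.$$
So $N(t)\le a$, and log-convexity gives $N(s)\le x^{1-s/t}a$. Using $a^2\le N(s)\|f\|_s^2$ and letting $L\to\infty$, we obtain
$$a\le x^{1-s/t}\int_{\{\varphi\le-s\}}|f|^2d\mu.$$
Summing over the $f_k$ yields $x\le x^{1-s/t}e^{-ps}$, which is (4).

Now assume only $\nu(\{\varphi<-s\})\le e^{-ps}$. For $t>s$, apply the case just proved with $s'\in(s,t)$ close to $s$ and $p'=ps/s'>1$, and let $s'\downarrow s$. For $t=s$, (1) follows by monotone convergence, and (4) follows from the hypothesis.

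For (2) we may assume $\nu(E)>0$. Write $\nu(E)=e^{-pt}$, where $t\ge s$. By (1),
$$\int_Ee^{-\varphi}d\nu\le e^t\nu(E)+\frac{e^{-(p-1)t}}{p-1}=\frac p{p-1}\,\nu(E)^{1-1/p}.$$

For (3), apply (2) with $(q\varphi,qs,p/q)$ in place of $(\varphi,s,p)$. This is allowed because $H_{q\varphi}\subset H_\varphi\subset V$. ∎

**Proof of the estimates in Corollary 2.** Take $X=D$, $\mu=\lambda$, $V=\mathcal H_I$, $U=U_0$, and $f_k=\sqrt{C_0}\,e_k$ for $k\le k_0$. The inclusion $\mathscr I(\varphi)_o\subset I$ gives $H_\varphi\subset V$. With $p$ as stated,
$$\nu(\{\varphi<-t_0\})=e^{-t_0}\theta=e^{-pt_0}.$$
So Theorem 1 applies. Inequality (5) follows from (3) with $q=1$, because $\sum_k|e_k|^2d\lambda\le d\nu$ on $U_0$. ∎

## 4. Sharpness

**The setting of [GLZ].** Let $D$ be the unit ball of $\mathbb C^n$, with $I=\mathcal O_o$, $k_0=1$ and $e_1$ constant. For $U_0=\{|z|<\rho\}$ we may take $C_0=(1-\rho^2)^{-n-1}$. Let $\varphi=\frac n{p_1}\log|z|^2$. Then
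$$\nu(\{\varphi<-t\})=C_0\,e^{-p_1t}\qquad(t\ge0).\tag{15}$$

If $p_1=1$, the integral in (5) is infinite. Here $\theta=C_0$, which takes every value in $(1,\infty)$ as $\rho$ varies.

Next, given $p>1$ and $s>0$, take $p_1=p+s^{-1}\log C_0$. The hypothesis of Theorem 1 then holds with equality. For small $\rho$, the set $E=U_0$ lies in $\{\varphi<-s\}$, and
$$\frac{\int_Ee^{-\varphi}d\nu}{\nu(E)^{1-1/p}}=\frac{p_1}{p_1-1}\,C_0^{1/p}\,\rho^{2n(1/p-1/p_1)}\longrightarrow\frac p{p-1}\qquad(\rho\to0),$$
because $p_1-p=O(\rho^2)$. So neither the constant nor the exponent in (2) can be improved, for any $n$, $p$ and $s$.

Finally, keep this formula for $p_1$, fix $p$, and let $s=t_0\to\infty$ with $\rho^{2n}=e^{-pt_0}$. Then $\{\varphi<-t_0\}\subset U_0$, $C_0\to1$ and $p_1\to p$. The left side of (5) is at least $\frac{p_1}{p_1-1}\,\theta/C_0$, and the right side is $\frac p{p-1}\,\theta$. The ratio of the two sides therefore tends to $1$. This completes the proof of Corollary 2.

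**All of (1)–(4), for fixed $p$ and $s$.** On the unit disc take $d\mu=\frac a\pi|z|^{2a-2}d\lambda$ with $0<a\le1$, and $V=H$. Then
$$K_V=\sum_{j\ge0}(1+j/a)|z|^{2j}.$$
Let $U=\{|z|^{2a}<e^{-ps}\}$, $C_0=\sup_UK_V$ and $f_1=\sqrt{C_0}$. Let $\varphi=\frac a{p_1}\log|z|^2$ with $p_1=p+s^{-1}\log C_0$.

Then (15) holds and $\{\varphi<-s\}\subset U$. As $a\to0$ we have $C_0\to1$ and $p_1\to p$. So (1)–(4) become equalities in the limit, with $E$ a sublevel set of $\varphi$ in (2). This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

For $y\ge1$, Taylor's formula reads
$$y^q-1=q(y-1)+q(q-1)\int_0^\infty(y-e^t)_+\,e^{(q-1)t}dt.$$
Suppose a measure $\omega$ satisfies $\int(e^{-\varphi}-e^t)_+d\omega\le e^{-(p-1)t}/(p-1)$ for all $t\ge0$. Then
$$\int(e^{-q\varphi}-1)\,d\omega\le\frac q{p-1}+\frac{q(q-1)}{(p-1)(p-q)}=\frac q{p-q}.\tag{16}$$

**(a)** Fix $t\ge0$. If $\nu(\{\varphi<-s\})\le e^{-ps}$ for some $s\in(0,t]$, then Theorem 1 gives (1). Otherwise,
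$$\begin{aligned}\int_X(e^{-\varphi}-e^t)_+\,d\nu&=\int_X(e^{-\varphi}-1)\,d\nu-\int_0^te^s\,\nu(\{\varphi<-s\})\,ds\\&\le\frac1{p-1}-\int_0^te^{-(p-1)s}ds=\frac{e^{-(p-1)t}}{p-1}.\end{aligned}$$
So (1) holds in both cases. Now apply (16) to $\omega=\nu|_U$.

**(b)** We may assume $H_\varphi\ne0$. Apply Lemma 6 to the admissible measure $e^{-\varphi}\mu$, whose Bergman space is $H_\varphi$, with $\gamma=-\log W$. Its hypotheses hold by (10) and the boundedness of $W$. The squared norms are now
$$Q_t(f)=\int|f|^2\,W(\varphi+t)\,e^{-\varphi}d\mu.$$
By (9) and the hypothesis,
$$Q_0(f)\le\Lambda\int|f|^2d\mu\quad(f\in H_\varphi),\qquad\text{where }\Lambda=\frac{1+pW(0)}{p-1}.$$

Since $\gamma'e^{-\gamma}=w$ and $w(\varphi)=e^\varphi$, every nonzero continuous functional on $H_\varphi$ satisfies
$$N'(0)=\int|u_0|^2d\mu\ge\frac{Q_0(u_0)}\Lambda=\frac{N(0)}\Lambda.$$
Log-convexity gives $N(t)\ge e^{t/\Lambda}N(0)$ for $t\ge0$. By duality, $Q_t\le e^{-t/\Lambda}Q_0$. Using (9) again,
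$$\int|f|^2(e^{-\varphi}-e^t)_+\,d\mu\le\Lambda e^{-t/\Lambda}\|f\|^2.$$
As $L\to\infty$ we have $W(0)\to0$, so $\Lambda\to1/(p-1)$. Now apply (16) to $\omega=|f|^2\mu/\|f\|^2$.

For optimality, take the unit ball with $\mu=\lambda$ and $\varphi=\frac np\log|z|^2$. Homogeneous polynomials of different degrees are orthogonal for radial weights. In degree $d$,
$$\int|f|^2e^{-q\varphi}d\lambda=\frac{n+d}{n+d-nq/p}\,\|f\|^2.$$
So the hypothesis of (b) holds, and the conclusion is an equality for $f=1$. ∎

## 6. Proof of Theorem 4

**Step 1: reduction to Theorem 1.** Let $D$ be a connected Stein neighbourhood of $o$ on which $\varphi$ and the $h_k$ are defined and $\nu_0(D)<\infty$. By Cartan's Theorem A there is a nonzero $\zeta\in\mathcal O(D)$ vanishing on $D_{\rm sing}$. Then $X=D\setminus\{\zeta=0\}$ is a connected Stein manifold, and $\mu(D\setminus X)=0$.

The density of $\mu$ is locally bounded below on $D_{\rm reg}$. So every element of $H=\mathcal O(X)\cap L^2(\mu)$ extends holomorphically to $D_{\rm reg}$, and then to $D$ by normality. The inclusion $H\to\mathcal O(D)$ is continuous by the closed graph theorem.

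By Cartan's closure theorem, the condition $f_o\in I$ is preserved under locally uniform limits. Thus $V=\{f\in H:f_o\in I\}$ is closed. It contains every $h_k$. It also contains $H_\psi$ for every negative psh function $\psi$ with $\mathscr I_\mu(\psi)_o\subset I$.

Let $(U_j)$ be a decreasing neighbourhood basis of $o$. The sets
$$\Big\{f\in V:\ |f|^2\le j\sum_k|h_k|^2\text{ on }U_j\Big\}$$
are closed, convex and symmetric, and their union is $V$. By Baire's theorem, one of them contains a ball about $0$. Hence $K_V\le C_0\sum_k|h_k|^2$ on some neighbourhood $U$ of $o$, for some $C_0$. We are now in the setting of Theorem 1, with $f_k=\sqrt{C_0}\,h_k$ and $\nu=C_0\nu_0$.

If $D$ is small enough that $\int_De^{-\varphi}d\nu_0<\infty$, then $e^s\nu(\{\varphi<-s\})\to0$ as $s\to\infty$. So Theorem 1 applies for some $s>0$ and some $p>1$, and (3) gives $c>1$.

**Step 2: proof of (a).** Inequality (6) at $t=0$ gives $\nu_0(D)<\infty$, so Step 1 applies to $D$. If $\delta=0$, then $\psi=\varphi$ almost everywhere and only (8) needs proof. So let $0<\delta\le\delta_0\le A$, and put
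$$T=1+\frac1p\log\frac A\delta.$$
Up to a null set,
$$\{\psi<-T\}\subset\{\varphi<1-T\}\cup\{|\varphi-\psi|\ge1\}.$$
By (6), both $\{\psi<-T\}$ and $\{\varphi<-T\}$ therefore have $\nu$-measure at most
$$2C_0\delta=e^{-p_\delta T},\qquad\text{where }p_\delta=p-\frac{p+\log(2C_0A)}T.$$
Choose $\delta_0$ so small that $p_\delta\ge(p+1)/2$ for all $\delta\le\delta_0$.

Apply Theorem 1 to $\varphi$ and to $\psi$, with level $s=T$ and exponent $p_\delta$. For $1\le q<p_\delta$, (3) gives
$$I\subset\mathscr I_\mu(q\psi)_o\subset\mathscr I_\mu(\psi)_o\subset I.$$
This proves the assertion on ideals. Inequality (1) with $t=T$, divided by $C_0$, gives
$$\int_U(e^{-\varphi}-e^T)_+\,d\nu_0+\int_U(e^{-\psi}-e^T)_+\,d\nu_0\le\frac{4e^T\delta}{p_\delta-1}\le\frac{8e^T\delta}{p-1}.$$
The truncated parts satisfy
$$\big|\min(e^{-\varphi},e^T)-\min(e^{-\psi},e^T)\big|\le e^T\min(1,|\varphi-\psi|).$$
Adding these estimates,
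$$\int_U|e^{-\varphi}-e^{-\psi}|\,d\nu_0\le\frac{p+7}{p-1}\,e^T\delta.$$
Since $e^T\delta=eA^{1/p}\delta^{1-1/p}$, this is (7).

For (8), note that $|G|^2\le K_V$ and $\big||F|^2-|G|^2\big|\le2\|F-G\|K_V$. So the left side of (8) is at most
$$C_0\int_U|e^{-\varphi}-e^{-\psi}|\,d\nu_0+2C_0\|F-G\|\int_Ue^{-\varphi}d\nu_0.$$
The last integral is finite by (6), and (8) follows from (7).

**Step 3: proof of (b).** Since $1+\alpha c>c$, we can choose $p\in(1,c)$ with $1+\alpha p>c$. Let $D$ be small enough that (6) holds. For $T>0$ put
$$\psi_T=(1-\varepsilon)\varphi+\varepsilon\max(\varphi,-T).$$
This function is negative and psh. Since $\psi_T\le(1-\varepsilon)\varphi$, we have $\mathscr I_\mu(\psi_T)_o\subset I$.

We have $\psi_T=\varphi$ outside $\{\varphi<-T\}$, so $\delta\le Ae^{-pT}$. On $\{\varphi<-T-1\}$ we have
$$e^{-\varphi}-e^{-\psi_T}\ge(1-e^{-\varepsilon})\,e^T.$$
If the left side of (7) were $O(\delta^\alpha)$ on some neighbourhood $U$, we would get
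$$\nu_0(U\cap\{\varphi<-T-1\})=O\big(e^{-(1+\alpha p)T}\big)\qquad(T\to\infty).$$
This implies $c\ge1+\alpha p$, a contradiction. ∎
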